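# Condition C for Invariant Connections on a Given Bundle

Claude

*Autonomous unpublished manuscript*

*We determine when the Yang–Mills functional satisfies the Palais–Smale Condition C on the invariant connections of a given equivariant bundle, with no lower bound on the dimension of the orbits. The criterion involves only isotropy data. It is necessary and sufficient for all actions with orbits of codimension at most four, all actions of cohomogeneity one, and all actions with connected principal isotropy group.*

## §1. The compactness theorems

Symmetry can restore the compactness that the Yang–Mills functional lacks in dimension four and above. J. Råde [8], [9], extending work of T. Parker [7], proved Condition C for invariant connections when every orbit has codimension at most three. That hypothesis excludes, for instance, every action on a four-manifold with a fixed point. We replace it by conditions that are necessary as well as sufficient. They depend on how the action is lifted to the bundle, and two lifts to the same bundle can behave differently.

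Let $X$ be a closed connected Riemannian $n$-manifold and $P\to X$ a principal bundle with compact structure group $G$. Let a compact Lie group $H$ act on $X$ by isometries, with a lift $\sigma$ to $P$. Write $\mathcal A$ and $\mathcal G$ for the smooth connections and gauge transformations, $\mathcal A^H$ and $\mathcal G^H$ for the invariant ones, and $\pi:\mathcal A^H/\mathcal G^H\to\mathcal A/\mathcal G$ for the natural map. With $\|\cdot\|$ the $L^2$ norm, put
$$\|b\|_A^2=\|b\|^2+\|\nabla_Ab\|^2,\qquad \gamma(A)=\sup_{\|b\|_A\le1}(F_A,d_Ab).$$
A sequence $A_j\in\mathcal A^H$ is *Palais–Smale* if $\|F_{A_j}\|$ is bounded and $\gamma(A_j)\to0$.

We say that *Condition C holds* if every such sequence has a subsequence for which, after gauge transformations of class $L^{1,2}$, the connections and their curvatures converge in $L^2$. The limit is then a weak Yang–Mills connection. Theorem 1 gives better convergence in codimension at most four. In higher codimension the limit can be singular (Example 3).

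For $x\in X$ let $H_x$ be the isotropy group, $N_x$ the normal space of the orbit, and $\mathfrak g_x$ the fiber of $\operatorname{Ad}P$. The criteria use three notions.

**Bubbles.** Suppose that $N_x=U\oplus U'$ orthogonally as $H_x$-modules, with $\dim U=4$ and $U'$ trivial. A *bubble at $x$* is an $H_x$-invariant $\mathfrak g_x$-valued 1-form on $U$ that is a smooth nonflat Yang–Mills connection of finite energy.

**Decoupling.** Let $x$ lie on a principal orbit. Let $\mathfrak z_x\subset\mathfrak g_x$ be the fixed algebra of $H_x$. Let $\mathfrak v_x$ be the span of the images of all $H_x$-equivariant linear maps $T_xX\to\mathfrak g_x$, and let $\mathfrak c_x$ be its centralizer. We call $P$ *decoupled* if $\mathfrak z_x\subset\mathfrak c_x$. By Lemma 3.3, $\mathfrak c$ extends to a smooth subbundle over $X$.

**Flat directions.** Suppose that the cohomogeneity is one and that the union $\Sigma$ of the orbits of codimension $\ge5$ is nonempty. Then $X\setminus\Sigma$ is a tubular neighborhood of an orbit $Hy$. A *flat direction* is a nonzero $H_y$-equivariant linear map $\Lambda:\mathfrak h\to\mathfrak c_y^\perp$ that vanishes on $\mathfrak h_y+[\mathfrak h,\mathfrak h]$ and has commuting values.

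**Theorem 1.** *If all orbits have codimension $\le4$, the following are equivalent.*

1. *There are no bubbles.*
2. *Condition C holds.*
3. *Every Palais–Smale sequence has a subsequence for which there are $g_j\in\mathcal G$ such that $g_j.A_j$ converges in $L^{1,2}\cap L^4$ to a smooth Yang–Mills connection in $\mathcal A^H$.*

*When they hold, the $g_j$ can always be chosen in $\mathcal G^H$ if and only if every Yang–Mills connection has finitely many preimages under $\pi$.*

**Theorem 2.** *Suppose that some orbit has codimension $\ge5$.*

**(a)** *In cohomogeneity one, Condition C holds if and only if there are no bubbles and no flat directions.*

**(b)** *In cohomogeneity $\ge2$, Condition C implies that $P$ is decoupled and has no bubbles. The converse holds if the image of $H$ in the isometry group of $X$ has connected principal isotropy group.*

The existence of bubbles can often be decided by linear algebra. Let $K$ be the image of $H_x$ in $\mathrm O(U)$. It acts on the semisimple part $\mathfrak s$ of the subalgebra of $\mathfrak g_x$ fixed by the kernel of $H_x\to K$. Call a circle in $K$ *planar* if it fixes a plane pointwise.

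**Theorem 3.** *Let $K$ be connected, or an infinite subgroup of a maximal torus of $\mathrm{SO}(4)$.*

**(a)** *If $K$ is not conjugate in $\mathrm O(4)$ to $\mathrm U(2)$, there is no bubble on $U$ if and only if each simple ideal of $\mathfrak s$ is fixed pointwise by some planar circle in $K$.*

**(b)** *If $K=\mathrm U(2)$, there is no bubble on $U$ if and only if the circle $\operatorname{diag}(1,t)$ does not have the weight $t$ in $\mathfrak s\otimes\mathbb C$.*

None of these criteria depends on the invariant metric. The necessity statements are proved in §5, the rest of Theorem 1 in §4, the rest of Theorem 2 in §6, and Theorem 3 in §7.

Two cases are left open. We have no general sufficient condition in Theorem 2(b) when the principal isotropy group is disconnected, and Example 4 shows that the stated one is then false. We also do not make the bubble criterion explicit for the remaining disconnected groups $K$.

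When all orbits have codimension $\le3$ there are no bubbles, and Theorem 1 reduces to Theorems 1 and 2 of [8]. The use of Morrey norms, and of the semicontinuity of symmetry in §4, comes from that paper. Here the norms are critical, so we use the gauges of Meyer–Rivière [6] and Tao–Tian [11] and the continuity of Coulomb transition functions (see Sil [10]). Describing Palais–Smale sequences in dimension four by bubbles is due to Taubes [12]. The mechanisms in Propositions 5.3 and 5.4 are different: they exploit the dependence of the norm $\|\cdot\|_A$ on $A$.

## §2. Examples

*Example 1.* Let a torus act effectively on an oriented $X$, and let $\mathfrak g$ be nonabelian. Then $\mathfrak z_x=\mathfrak g_x$, so $P$ is not decoupled. Condition C holds if and only if all orbits have codimension $\le4$ and, whenever $\dim N_x=4$, each simple ideal of $\mathfrak g_x$ is fixed by a planar circle in $H_x$.

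For a circle action on a four-manifold with $G=\mathrm{SU}(2)$, this says that there are no isolated fixed points and that the circle acts trivially on the fibers over the fixed surfaces.

*Example 2.* Let $X$ be a smooth compact toric surface with cyclically ordered invariant curves $D_i$. Let $P$ be the $\mathrm{SU}(2)$-bundle of $L\oplus L^{-1}$, where $L=\mathcal O(\sum a_iD_i)$ has its natural lift. Condition C holds if and only if $a_ia_{i+1}=0$ for all $i$. On $\mathbb{CP}^2$ it therefore holds for $\mathcal O(2D_1)$ and fails for $\mathcal O(D_1+D_2)$, although the bundles are isomorphic.

*Example 3.* Let $\mathrm{SO}(n)$, $n\ge5$, act on the frame bundle of $S^n$, fixing the poles. Condition C holds by Theorem 2(a). The pullback of the Levi-Civita connection of the equator is a finite energy Yang–Mills connection that is singular at the poles. Smoothing it on shrinking balls gives, by (5.1), a Palais–Smale sequence converging to it.

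*Example 4.* Let $\mathrm O(2)^2\times\mathrm{SO}(5)$ act on $T^2\times S^5$, and act on the fiber of the product $\mathrm{SO}(3)$-bundle through the diagonal subgroup $\mathbb Z_2^2$. Then $\mathfrak c=0$, and the first circle gives a flat direction. So there is a noncompact Palais–Smale sequence. It is also a Palais–Smale sequence for the subgroup $\mathrm O(2)^2$. For that subgroup $\mathfrak z_x=0$, so $P$ is decoupled and has no bubbles. Thus connectedness cannot be dropped from Theorem 2(b).

## §3. Analytic preliminaries

We use the slice theorem and the stratification by orbit types freely. Fix $A_0\in\mathcal A^H$, an invariant inner product on $\mathfrak h$, and a smooth cutoff $\theta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We write $F_j=F_{A_j}$. By averaging, $\gamma(A)$ can be computed with invariant $b$.

For $A\in\mathcal A^H$ and $\xi\in\mathfrak h$ let $\Phi_\xi=A(\xi_P)$, a section of $\operatorname{Ad}P$. For $\xi\in\mathfrak h_x$ we have $\Phi_\xi(x)=\lambda_*\xi$, where $\lambda$ is the action of $H_x$ on $P_x$. Invariance gives
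$$\nabla_A\Phi_\xi=-\iota_{\xi_X}F_A,\qquad F_A(\xi_X,\eta_X)=[\Phi_\xi,\Phi_\eta]-\Phi_{[\xi,\eta]}.\tag{3.1}$$
For an invariant form $b$ it gives
$$\nabla_{A,\xi_X}b=[\Phi_\xi,b]+O(|\xi||b|),\tag{3.2}$$
where the last term is independent of $A$ and is absent for 0-forms.

If $f\ge0$ is invariant and $x$ ranges over a compact set whose orbits have codimension $\le k$, then by [8] Lemma 3.1
$$\int_{B_\rho(x)}f\le C\rho^{n-k}\int_Xf.\tag{3.3}$$
If $r$ is the distance to a submanifold of codimension $\ge3$, the inequalities of Kato and Hardy give $\|b/r\|\le C\|b\|_A$, with $C$ independent of $A$.

**Lemma 3.1.** *For $n\ge4$ there is $\varepsilon_0>0$ with the following property. Let $A_j$ be smooth connections on a neighborhood of a compact domain $D$, carrying smoothly convergent metrics. Suppose that on this neighborhood*
$$\rho^{4-n}\int_{B_\rho(x)}|F_j|^2\le\varepsilon_0\quad(\rho\le\rho_0),\qquad (F_j,d_{A_j}b)=o(1)\|b\|_{A_j}$$
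*for compactly supported $b$. Then a subsequence converges on $D$ in $L^{1,2}\cap L^4$, after smooth gauge transformations, to a smooth Yang–Mills connection.*

*In these gauges, bundle maps that preserve $A_j$ and cover a smoothly convergent sequence of isometries subconverge in $C^0\cap L^{2,2}$. So do bounded $A_j$-parallel sections of associated bundles.*

*Proof.* By [6] and [11] Theorem 4.6, on small balls there are smooth gauges with
$$d^*a_j=0,\qquad \sup_{x,\rho}\rho^{4-n}\int_{B_\rho(x)}\bigl(|\nabla a_j|^2+|a_j|^4\bigr)\le C\varepsilon_0 .$$
The same papers show that a weak Yang–Mills connection with these properties is smooth. Their proofs are written for the flat metric and apply to nearby metrics; see [11] §1.

Let $V$ be a sum of two functions of the form $|\nabla a_j|+|a_j|^2$. The Fefferman–Phong inequality [3] gives, for compactly supported $v$,
$$\int V|v|^2\le C\varepsilon_0^{1/2}\|\nabla v\|^2.\tag{3.4}$$
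Pass to a subsequence converging in $L^2$. Put $w=a_j-a_i$, test both equations with $\chi^2w$ for a cutoff $\chi$, and subtract. Since $F_j-F_i=dw+O(V^{1/2}|w|)$ and $d^*(\chi w)\to0$,
$$\|\nabla(\chi w)\|^2\le C\int V|\chi w|^2+o(1).$$
By (3.4), $\chi w\to0$ in $L^{1,2}$. Since $|w|^4\le CV|w|^2$, also $\chi w\to0$ in $L^4$.

A transition function $u$ between two such gauges satisfies $du=ua-a'u$, hence $|\Delta u|\le CV^{1/2}|du|$. Compare $u$ with the harmonic function having the same boundary values on $B_\rho$. By (3.4),
$$\int_{B_{t\rho}}|du|^2\le C(t^n+\varepsilon_0^{1/2})\int_{B_\rho}|du|^2\qquad(0<t<1).$$
For small $\varepsilon_0$, iteration bounds $u$ locally in $C^{0,1/2}$. So the transition functions subconverge uniformly, and then in $L^{1,4}\cap L^{2,2}$ by their equation. The same argument applies to parallel sections. It applies to bundle maps because isometries preserve the Coulomb condition.

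Finally, embed $G$ in a matrix algebra, let $\Pi$ be the nearest point projection onto $G$, and let $\psi_\beta$ be a partition of unity. The maps $\Pi\bigl(\sum_\beta\psi_\beta u^\infty_{\alpha\beta}u^j_{\beta\alpha}\bigr)$ tend to $1$ in the above norms and conjugate the cocycle $u^j$ to $u^\infty$. This patches the gauges, as in [14]. $\square$

**Lemma 3.2.** *In every dimension, $\mathcal A^H$ contains a Palais–Smale sequence along which the energy tends to its infimum.*

*Proof.* Let $Z$ be the closure of $\{(A-A_0,F_A):A\in\mathcal A^H\}$ in $L^2\times L^2$. The energy $E$ is continuous on $Z$. Ekeland's principle [4] gives $z\in Z$ with $E(z)\le\inf E+\varepsilon$ and $E(z')\ge E(z)-\varepsilon\|z'-z\|$ for all $z'\in Z$.

Let $A_i\to z$, let $b_i$ be invariant with $\|b_i\|_{A_i}\le1$, and put $b_i'=\theta(|b_i|/M)b_i$. Then $\|b_i'\|_{A_i}\le C$ and $\|b_i'\wedge b_i'\|\le CM$. Compare $z$ with $A_i+tb_i'$, and let $i\to\infty$ and then $t\to0^\pm$. This gives $\limsup|(F_i,d_{A_i}b_i')|\le C\varepsilon$.

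The form $b_i-b_i'$ vanishes off a set of measure at most $M^{-2}$, and the $|F_i|^2$ are uniformly integrable. Letting $M\to\infty$ gives $\limsup\gamma(A_i)\le C\varepsilon$. $\square$

**Lemma 3.3.** *The algebras $\mathfrak c_x$ extend to a smooth subbundle $\mathfrak c\subset\operatorname{Ad}P$ that is parallel for every $A\in\mathcal A^H$.*

*Proof.* At a principal point, $H_x$ fixes the normal geodesics and commutes with parallel transport along them. So $\mathfrak c$ is parallel in normal directions. It is parallel along the orbit because $\Phi_\xi(x)\in\mathfrak v_x$ for $\xi\perp\mathfrak h_x$.

Now let $x$ be arbitrary, and trivialize over a slice by radial transport. For principal $v\in N_x$, the fiber of $\mathfrak c$ at $\exp tv$ is a subalgebra $\mathfrak c(v)\subset\mathfrak g_x$ determined by the stabilizer of $v$. Parallelism in the limit $t\to0$ shows that $\mathfrak c(v)$ is locally constant. The nonprincipal strata of codimension one are reflection walls, across which the principal stabilizer does not change. Hence $\mathfrak c(v)$ is constant. $\square$

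A superscript $\perp$ will denote projection onto $\mathfrak c^\perp$. Note that $[\mathfrak v,\mathfrak g]\subset\mathfrak c^\perp$, and that $\mathfrak z\subset\mathfrak v$ in positive cohomogeneity.

## §4. Orbits of codimension at most four

For $n\le3$, Theorem 1 is contained in [8]. We assume $n\ge4$.

**Proposition 4.1.** *Let $D$ be a compact invariant domain whose orbits have codimension $\le4$, and $\le3$ on $\partial D$. If there are no bubbles, every Palais–Smale sequence has a subsequence to which Lemma 3.1 applies on $D$.*

*Proof.* Enlarge $D$ slightly. Let $\rho_j\le1$ be the largest number such that $\rho^{4-n}\int_{B_\rho(x)}|F_j|^2\le\varepsilon_0$ for all $x\in D$ and $\rho\le\rho_j$. Suppose that $\rho_j\to0$, with equality at $(x_j,\rho_j)$, and that $x_j\to x$. By (3.3), $N=N_x$ has dimension four, so $x$ is an interior point. Using the action, we may write $x_j=\exp_xv_j$ with $v_j\in N$.

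Put $K=H_x$. For $h\in K$, the ball of radius $C\rho_j$ about $hv_j$ in the slice carries energy at least $c\varepsilon_0$. The total energy on the slice is bounded. So $Kv_j$ is covered by boundedly many balls of radius $O(\rho_j)$, and its connected components have diameter $O(\rho_j)$.

After passing to a subsequence, there is therefore an open subgroup $K'\subset K$ such that $|hv_j-v_j|/\rho_j$ is bounded for $h\in K'$ and tends to infinity otherwise. Let $v_j'$ be the $K'$-average of $v_j$, and put $z_j=\exp_xv_j'$. For large $j$, the isotropy group of $z_j$ is $K'$. Its representations on $N_{z_j}$ and $\mathfrak g_{z_j}$ are equivalent to those on $N$ and $\mathfrak g_x$.

Rescale by $\rho_j^{-1}$ about $z_j$. The functional $b\mapsto(F_j,d_{A_j}b)$ is represented, in the inner product of $\|\cdot\|_{A_j}$, by an invariant form of norm $\gamma(A_j)$. By (3.3) with $k=4$, the rescaled connections thus satisfy the hypotheses of Lemma 3.1 on every ball. They subconverge to a nonflat Yang–Mills connection $B$ on $T_xX$ with $\int_{B_R}|F_B|^2\le CR^{n-4}$.

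The bundle maps $\sigma(h)$, $h\in K'$, subconverge locally uniformly to maps that preserve $B$. At the origin they act by a fixed conjugate of $\lambda|_{K'}$. A map preserving $B$ is constant in radial gauge. So in a suitable radial gauge $B$ is a $K'$-invariant $\mathfrak g_x$-valued form.

The stress tensor $T_{ab}=\langle\iota_aF_B,\iota_bF_B\rangle-\frac12|F_B|^2\delta_{ab}$ is divergence free. It is invariant under translations along $N^\perp$, because these are limits of rescaled elements of $H$. Hence it is integrable on $N$. Pairing it with the cut-off position vector of $N$ gives
$$0=\int_N\operatorname{tr}_NT=-\int_N\bigl(|F_{NN^\perp}|^2+2|F_{N^\perp N^\perp}|^2\bigr).$$
So $B|_N$ is a nonflat Yang–Mills connection, that is, a bubble at $z_j$. This is a contradiction. $\square$

*Proof of Theorem 1.* The implication (3)⇒(2) is clear, and (2)⇒(1) is Proposition 5.1.

Assume (1). Proposition 4.1 gives $g_j.A_j\to A$, with $A$ smooth and Yang–Mills. Put $\sigma_j=g_j\sigma g_j^{-1}$. Let $\widehat\Gamma$ be the compact Lie group of pairs $(\varphi,h)$, where the bundle map $\varphi$ covers $h\in H$ and preserves $A$. By Lemma 3.1, $\widehat\Gamma\to H$ is onto, and the $C^0\cap L^{2,2}$ distance from $\sigma_j(h)$ to the fiber over $h$ tends to zero uniformly in $h$.

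The $L^2$-nearest points in these fibers define continuous maps $H\to\widehat\Gamma$ that are homomorphisms up to a uniform error $o(1)$. By [5], such maps are uniformly $o(1)$-close to homomorphisms $\tau_j$. Nearby homomorphisms of compact Lie groups are conjugate by small elements ([8] Lemma 5.1). After a small conjugation we may therefore assume that $\tau_j(h)$ covers $h$. Put
$$k_j=\Pi\int_H\tau_j(h)\sigma_j(h)^{-1}\,dh .$$
These are smooth gauge transformations with $k_j\sigma_jk_j^{-1}=\tau_j$. They tend to $1$ in $C^0\cap L^{2,2}$, hence also in $L^{1,4}$. Replacing $g_j$ by $k_jg_j$, we get $g_j^{-1}.A\in\mathcal A^H$ for large $j$. Composing with one fixed $g_{j_0}^{-1}$ proves (3).

If $\pi^{-1}[A]$ is finite, infinitely many of the $g_j^{-1}.A$ are $\mathcal G^H$-equivalent. Invariant gauge transformations then suffice.

Conversely, let $k_j.A\in\mathcal A^H$ be pairwise $\mathcal G^H$-inequivalent, with $A$ Yang–Mills. This is a Palais–Smale sequence. Suppose that a subsequence converges after invariant gauge transformations, which we absorb into $k_j$. Then $k_j$ is bounded in $L^{1,2}$ and subconverges in $L^2$. So the splittings $k_j^{-1}\sigma k_j:H\to\widehat\Gamma$ converge uniformly.

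By [8] Lemma 5.4, the splittings form a closed discrete union of orbits of the stabilizer of $A$ in $\mathcal G$. Thus for large $i,j$ there is $s$ in this stabilizer with $k_jsk_i^{-1}\in\mathcal G^H$. This element takes $k_i.A$ to $k_j.A$, a contradiction. $\square$

## §5. Three ways to lose compactness

Each construction gives a Palais–Smale sequence with a fixed amount of energy on sets of measure tending to zero. Such a sequence violates Condition C.

We modify a connection $A'$ with $\gamma(A')\le\delta$, supplied by Lemma 3.2. Suppose that $A=A'$ off a closed set $E$, that $\chi=1$ near $E$, and that $\|\chi b\|_A\le C\|b\|_A$ for all $b$. Writing $b=\chi b+(1-\chi)b$ gives
$$\gamma(A)\le C\gamma(A')+C\|F_{A'}\|_{L^2(\operatorname{supp}\chi)}+\sup_{\|b\|_A\le1}\Bigl|\int_E\langle F_A,d_Ab\rangle\Bigr|.\tag{5.1}$$
Below, $\chi$ cuts off a thin tube of codimension at least four, and Hardy's inequality gives the required bound. The second term then tends to zero. It remains to make the third term $O(\delta)$, for invariant $b$.

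**Proposition 5.1.** *If there is a bubble, Condition C fails.*

*Proof.* Put the bubble $B$ in radial gauge and regard it as a connection on the cylinder $\mathbb R\times S^3$. At $-\infty$ the form $B$ tends to zero with all derivatives. At $+\infty$, $F_B$ and $\nabla_BF_B$ tend to zero [13].

Pull $B$ back by a smooth map $t\mapsto\tau(t)$ equal to $T-|t|$ for $|t|\ge1$, and cut it off where $\tau\approx-T$. The result $\beta$ is invariant and compactly supported. As $T\to\infty$, its energy tends to twice that of $B$. Moreover $d_\beta^*F_\beta$ is supported in three segments of bounded length, where it tends to zero. Returning to $U$ and dilating, we obtain $\beta$ supported in the unit ball with
$$\Bigl|\int_U\langle F_\beta,d_\beta b\rangle\Bigr|\le\delta\,\bigl\|b/|u|\bigr\|.\tag{5.2}$$
Its rescaling $\beta_\varepsilon$ to the ball of radius $\varepsilon$ also satisfies (5.2), and $\|\beta_\varepsilon\|=O(\varepsilon)$.

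Let $D$ be a small ball in $U'$. The submanifold $H\cdot\exp_xD$ has codimension four, and normal coordinates identify a tube around it with $H\times_{H_x}(D\times\{|u|<r_0\})$. Along the slice, use the frame $TD\oplus U\oplus\mathfrak h_x^\perp$. In this frame the metric and the volume density differ from their values at $u=0$ by factors $1+O(|u|)$.

Let $\psi$ be a cutoff on $D$, equal to $1$ on a fixed smaller ball, with $\{0<\psi<1\}$ of small measure. If $U'=0$, take $\psi=1$. Let $\alpha$ be the invariant form equal to $\psi\beta_\varepsilon$ on $U$ and to zero on the other summands. Put $A=A'+\alpha$.

On the support of $\alpha$, the curvature $F_A$ equals the curvature of $\psi\beta_\varepsilon$ along $U$, up to $O(1+|\beta_\varepsilon|)$. The $\Lambda^2U$-component of $d_Ab$ is $d_{\psi\beta_\varepsilon}(b|_U)+O(|b|)$. Apply (5.2) on each normal disc where $\psi=1$. The last term of (5.1) is then at most
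$$C\delta+C_\beta\,|\{0<\psi<1\}|^{1/2}+o(1)\qquad(\varepsilon\to0).$$
Choose $\psi$, and then $\varepsilon$, so that this is $O(\delta)$. The energy in the tube lies between two positive constants independent of $\delta$. $\square$

For the second construction let $p$ be the cohomogeneity and $L$ a principal isotropy group. At a principal point write the tangent space as $T=\mathbb R^p\oplus\mathfrak m$, with $\mathfrak m$ tangent to the orbit. Let $Q=[0,1]^p$. We regard maps $Q\to\operatorname{Hom}(T,\mathfrak g)$ as forms on the flat space $Q\times\mathfrak m$ that are constant along $\mathfrak m$.

**Lemma 5.2.** *Suppose that $p\ge2$ and that $P$ is not decoupled. Given $\delta>0$, for all small $\ell$ there is a compactly supported $\alpha:Q\to\operatorname{Hom}_L(T,\mathfrak g)$ such that $|\alpha|\le C\ell^{-2}$, $\frac12\le\ell^2\|F_\alpha\|\le2$, and*
$$|(F_\alpha,d_\alpha b)|\le\delta\ell^{-2}\|\nabla_\alpha b\|$$
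*for all $b:Q\to\operatorname{Hom}(T,\mathfrak g)$. No boundary condition is imposed on $b$.*

*Proof.* Since $p\ge2$, the space $\operatorname{Hom}_L(T,\mathfrak g)$ has a basis $\phi_\nu$ each of whose elements annihilates some coordinate vector of $\mathbb R^p$. Put $\beta=\sum f_\nu\phi_\nu$, where the $f_\nu$ are bump functions on disjoint balls in $Q$.

A $\beta$-parallel section is constant outside the balls, and constant along one coordinate direction inside each ball. So it is constant, and its value lies in $\mathfrak c$. By Rellich's theorem,
$$\|s^\perp\|\le C\|\nabla_\beta s\|.\tag{5.3}$$

Choose a unit vector $\zeta\in\mathfrak z\cap\mathfrak c^\perp$; projecting an element of $\mathfrak z\setminus\mathfrak c$ produces one. Choose a compactly supported real 1-form $\omega$ on $Q$ with $\|d\omega\|=1$. Divide $Q$ into equal cells of side between $M\ell$ and $2M\ell$. In each cell let $q$ be the concentric cube of side $\ell$, with center $y_q$. Let $\chi_q$ be a cutoff equal to $1$ on $q$ and supported in $2q$. Put
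$$\omega_\ell=\ell^{-2}\Bigl(\omega-\sum_q\chi_q\,(\omega-\omega(y_q))\Bigr).$$
On $q$ we have $\omega_\ell=df_q$ with $f_q$ linear. Let $\beta_q$ be $\beta$ rescaled to $q$, and define
$$\alpha=\zeta\omega_\ell+\sum_qe^{-f_q\operatorname{ad}\zeta}\beta_q .$$
On $q$ this connection is gauge equivalent to $\beta_q$. Therefore $\ell^2F_\alpha=\zeta\,d\omega$, up to an error of $L^2$ norm $O(M^{-p/2})$.

By (5.3), $\|b^\perp\|_{L^2(q)}\le C\ell\|\nabla_\alpha b\|_{L^2(q)}$. The form $\nabla_\alpha\zeta$ is supported in the cubes $q$, has size $O(1/\ell)$, and takes values in $\mathfrak c^\perp$. Put $f=\langle\zeta,b\rangle$. Integration by parts gives
$$|(\zeta\,d\omega,d_\alpha b)|\le C\|f\|+CM^{-p/2}\|\nabla_\alpha b\|.$$
On each cell, $\|\nabla f\|\le C\|\nabla_\alpha b\|$ and $\|f\|_{L^2(q)}\le C\ell\|\nabla_\alpha b\|$. The Poincaré inequality gives $\|f\|\le C_M\ell\|\nabla_\alpha b\|$. Take $M$ large and then $\ell$ small. $\square$

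**Proposition 5.3.** *If $p\ge2$, $P$ is not decoupled, and some orbit $Hx$ has codimension $k\ge5$, then Condition C fails.*

*Proof.* Let $v\in N_x$ be a principal unit vector with stabilizer $L$. Identify $\mathbb R^p$ with the normal space of $H_xv$ in $N_x$. For small $\eta$ and $r$, consider the cube $S=\exp_x r(v+\eta Q)$, and put $E=H\cdot S$.

Along $S$, use the frame consisting of the coordinate fields, the fields $\xi_X/r$ for $\xi\in\mathfrak h_x\ominus\mathfrak l$, and the fields $\xi_X$ for $\xi\perp\mathfrak h_x$. Trivialize $P$ by radial transport from $x$. Invariant forms on $E$ become maps $S\to\operatorname{Hom}_L(T,\mathfrak g)$.

Up to factors $1+O(\eta+r)$, the metric is that of the flat model and the orbits have volume $cr^{k-p}$. By (3.2), $\nabla_{A'}b$ differs from the flat derivative by $O(|b|/r)$.

Rescale the form of Lemma 5.2 to $S$, choosing $\ell$ so that
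$$\eta^{p-4}r^{k-4}\ell^{-4}=1 .$$
As $k\ge5$, we have $\ell\to0$ when $r\to0$ with $\eta$ fixed. For the resulting invariant form $\alpha$, the model curvature has norm comparable to $1$ on $E$, and $\|\alpha/r\|\le C\eta$. So the curvature of $A=A'+\alpha$ differs on $E$ from the model curvature by $O(\eta)+o(1)$ in $L^2$.

The set $E$ has measure $O(\eta^pr^k)$. The Sobolev inequality on the $k$-dimensional slice at $x$ gives
$$\|b/r\|_{L^2(E)}\le C\eta^{p/k}\|b\|_A .$$
The last term of (5.1) is thus at most $C\delta+C_{A'}\eta^{p/k}+o(1)$. Choose $\eta$ small and then $r$ small. $\square$

**Proposition 5.4.** *If there is a flat direction, Condition C fails.*

*Proof.* *The background.* Pull back the canonical connection of the orbit $Hy$ to $X\setminus\Sigma$, using $A_0$-transport along normal geodesics. Call the result $A_*$. If $r$ is the distance to $\Sigma$, then $|A_*-A_0|\le C/r$ and $|F_{A_*}|\le C/r^2$.

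The values $\Lambda_\xi$ extend to $A_*$-parallel sections. Let $\mathfrak g'$ be their centralizer, and define an invariant 1-form by $\Theta(\xi_X)=\Lambda_\xi$ and $\Theta(\partial_r)=0$.

The proof of Lemma 3.2 applies to the connections $A_*+a$, with $a$ invariant, $\mathfrak g'$-valued and compactly supported in $X\setminus\Sigma$. It gives such a connection $A'$ with bounded energy and $\gamma(A')\le\delta$, where $\gamma$ is computed with compactly supported forms. Since $d_{A'}\Theta=0$ and $\Theta\wedge\Theta=0$, the connection $A'+t\Theta$ has the same curvature as $A'$. It has the same $\gamma$, since only $\mathfrak g'$-valued test forms matter.

*The modification.* Let $Hx\subset\Sigma$ have codimension $k$. The sphere $H_x/L$ is simply connected, so $\mathfrak h_x=\mathfrak l+[\mathfrak h_x,\mathfrak h_x]$ and $\Lambda$ vanishes on $\mathfrak h_x$. Hence $\Theta$ is bounded. Choose a smooth $f$, equal to $0$ for $s\le1$ and to $1$ for $s\ge R$, with $R$ large and
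$$\int_1^\infty|f'-(k-2)s^{1-k}|^2s^{k-1}\,ds\le\delta^2 .$$
Let $\phi_\nu$ be a basis of the $L$-equivariant maps from the tangent space of a principal orbit to $\mathfrak g$, extended by parallel transport along a normal geodesic. Let $f_\nu$ be bump functions with disjoint supports in $(1-\delta^2,1)$.

For small $\rho$ put $t=\rho^{1-k/2}$ and $s=r/\rho$. Define
$$A=\begin{cases}A'+tf(s)\Theta,&s\ge1,\\[2pt] A_0+(1-\theta(4s))(A_*-A_0)+\dfrac M\rho\sum_\nu f_\nu(s)\phi_\nu,&s\le1.\end{cases}$$
If $\Sigma$ has a second component, interpolate to $A_0$ near it, at a scale so small that the energy there is negligible.

The energy in $s\le1$ is $O(\rho^{k-4})$ for fixed $M$ and $\delta$. In $1\le s\le R$ we have $F_A=t\,df\wedge\Theta+F_{A_*}$, and the energy is comparable to $1$.

*The estimate.* Let $\|b\|_A\le1$. Along the geodesic, let $\varphi(s)$ be $\rho^{k/2-1}$ times the inner product of $\Lambda$ with $\xi\mapsto b(\xi_X)$ on $\mathfrak h_x^\perp$, taken in the metric of the orbit $Hx$. For $s\ge1$ the values of $\Phi$ commute with those of $\Lambda$. So the components of $(d_Ab)(\partial_r,\xi_X)$ along the values of $\Lambda$ are those of $\partial_r(b(\xi_X))$. Consequently, as $\rho\to0$,
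$$\int_{1\le s\le R}\langle F_A,d_Ab\rangle=c\int_1^Rf'\varphi's^{k-1}\,ds+o(1),\qquad \int_1^R(\varphi'^2+s^{-2}\varphi^2)s^{k-1}\,ds\le C .$$
The second bound gives $|\varphi(R)|\le CR^{1-k/2}$. So for large $R$ the first integral is $-c(k-2)\varphi(1)+O(\delta)+o(1)$.

Put $\tilde b=\rho^{k/2-1}b$. It is bounded in $C^{0,1/2}$ on $\frac12\le s\le1$. By (3.2) and Hardy's inequality, $M\|f_\nu[\phi_\nu,\tilde b]\|_{L^2(ds)}\le C$. Hence
$$|[\phi_\nu,\tilde b(1)]|\le C\delta+C_\delta/M .$$
Let $\mathfrak v'$ be the span of the values of the $\phi_\nu$, and $\mathfrak c'$ its centralizer. The last estimate controls the component of $\tilde b(1)$ orthogonal to $\mathfrak c'$.

If $w\in\mathfrak v'\cap\mathfrak c'$ and $\zeta\in\mathfrak z$, then $[\zeta,w]\in\mathfrak v'$. So $[w,[\zeta,w]]=0$, and hence $[\zeta,w]=0$. Thus $\mathfrak v'\cap\mathfrak c'\subset\mathfrak c$. Projection onto $\mathfrak c'$ preserves $\mathfrak v'$, and $\Lambda$ takes values in $\mathfrak v'\cap\mathfrak c^\perp$. Its values are therefore orthogonal to $\mathfrak c'$.

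We conclude that $|\varphi(1)|\le C\delta+C_\delta/M$. Take $M$ large and then $\rho$ small, and apply (5.1) with background $A'+t\Theta$. $\square$

## §6. Compactness in higher codimension

Throughout this section $P$ is decoupled or the cohomogeneity is one.

**Lemma 6.1.** *For a Palais–Smale sequence write $A_j=A_0+z_j+a_j$, with $z_j$ in $\mathfrak c$ and $a_j$ in $\mathfrak c^\perp$. After passing to a subsequence and applying smooth gauge transformations that fix $a_j$ and $F_j$, the $z_j$ converge in $L^{1,2}$.*

*Proof.* The forms $z_j$ take values in $\mathfrak v\cap\mathfrak c$, which lies in the center $\mathfrak a$ of $\mathfrak c$. This center is the Lie algebra bundle of a parallel bundle of tori. It is flat, since parallel transport preserves the integer lattice.

The $\mathfrak c$-component of $F_j$ is that of $F_{A_0}$ plus $d_{A_0}z_j$, and $\nabla_{A_j}=\nabla_{A_0}$ on $\mathfrak c$. Testing with $\mathfrak a$-valued forms shows that the coexact part of $z_j$ converges in $L^{1,2}$.

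Sections of the torus bundle remove the exact part and translate the harmonic part by a cocompact lattice. They commute with $\mathfrak v$, so they fix $a_j$ and $F_j$. $\square$

**Lemma 6.2.** *If the three commutators of $x,y,z\in\mathfrak g$ have norm at most $\varepsilon$, then $|\langle x,[y,z]\rangle|\le C\varepsilon^{3/2}$.*

*Proof.* Treating the simple ideals separately, we may work in $\mathfrak u(N)$ with $x$ diagonal. Group the eigenvalues $x_i$ into clusters of diameter at most $N\sqrt\varepsilon$, separated by gaps at least $\sqrt\varepsilon$. Write $x=x'+x''$, with $x'$ constant on clusters and $|x''|\le C\sqrt\varepsilon$. The term $x''$ contributes $O(\varepsilon^{3/2})$.

For $i,j$ in different clusters, $|x_i'-x_j'|\le C|x_i-x_j|$ and $|y_{ij}|,|z_{ij}|\le\varepsilon/|x_i-x_j|$. Hence $|\langle[x',y],z\rangle|\le C\varepsilon^2/\sqrt\varepsilon$. $\square$

Applied to the second identity in (3.1), Lemma 6.2 shows that the norm $t$ of $\Phi|_{[\mathfrak h,\mathfrak h]}$ satisfies $t^2\le C(t+|F_A|)^{3/2}+Ct|F_A|$. Thus
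$$|\Phi_\xi|\le C|\xi|(1+|F_A|)\qquad\text{for }\xi\in[\mathfrak h,\mathfrak h].\tag{6.1}$$

On the principal orbits define an invariant 1-form $b=b_A$. It vanishes on normal vectors, and $b(\xi_X)=\Phi_\xi^\perp$ for $\xi\in\mathfrak m_x=\mathfrak h_x^\perp$.

We compute $F_{A-b}^\perp$ from (3.1). The mixed components vanish, because the new $\Phi_\xi$, $\xi\in\mathfrak m_x$, lie in $\mathfrak v\cap\mathfrak c$ along normal geodesics. The purely normal components vanish by our standing assumption. What remains is the 2-form
$$\Omega(\xi_X,\eta_X)=-\bigl(\lambda_*[\xi,\eta]_{\mathfrak h_x}\bigr)^\perp\qquad(\xi,\eta\in\mathfrak m_x),$$
which does not depend on $A$. Hence
$$d_Ab=F_A^\perp+b\wedge b-\Omega,\qquad d_A^*b=0.\tag{6.2}$$
The second equation holds because (3.2) gives $\langle b,\nabla_As\rangle=\sum_i\langle b_i,[b_i,s]\rangle=0$ for every invariant section $s$.

Let $\mathfrak i\subset\mathfrak h_x$ be the orthogonal complement of $\lambda_*^{-1}(\mathfrak c)$. Call an irreducible $H_x$-module *active* if it occurs in $\mathfrak c_x^\perp$ or if $\mathfrak i$ acts on it nontrivially. Let $\kappa(x)$ be the larger of $1$ and the supremum of $|\xi|/|\xi_X(x)|$ over the sum of the active submodules of $\mathfrak m_x$. Both $b$ and $\Omega$ vanish on the other isotypic components, so
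$$|b|\le C\kappa|\Phi^\perp|,\qquad|\Omega|\le C\kappa^2 .$$

**Lemma 6.3.** *Pointwise,*
$$\langle F_A,b\wedge b\rangle\ge\tfrac12|b\wedge b|^2-C\kappa^4.\tag{6.3}$$
*If $\chi$ is smooth and invariant and $\kappa\in L^4(\operatorname{supp}\chi)$, then $\chi b\in L^{1,2}$ and*
$$\|\chi b\|_A\le C_\chi\bigl(1+\|F_A\|+\|b\|_{L^2(\operatorname{supp}\chi)}\bigr).\tag{6.4}$$

*Proof.* Take an orthonormal basis $e_i=(\xi_i)_X$ of the active directions, with $|\xi_i|\le\kappa$, and put $b_i=b(e_i)$. By (3.1),
$$F_A^\perp(e_i,e_j)=[b_i,b_j]-b([\xi_i,\xi_j]_X)+\Omega(e_i,e_j).\tag{6.5}$$
The bracket of the Killing fields is $\nabla_{e_i}(\xi_j)_X-\nabla_{e_j}(\xi_i)_X=O(\kappa)$. Lemma 6.2 therefore gives
$$\langle F_A,b\wedge b\rangle\ge|b\wedge b|^2-C\kappa|b\wedge b|^{3/2}-C\kappa^2|b\wedge b|,$$
which implies (6.3). In particular $|b\wedge b|+|d_Ab|\le C(|F_A|+\kappa^2)$.

The form $b$ extends smoothly across generic points of reflection walls. The remaining nonprincipal set has codimension at least two, and hence zero capacity. The active part of $\mathfrak m_x$ is constant along normal geodesics, so $|d\kappa|\le C\kappa^2$.

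Multiply $\theta(\kappa/M)$ by capacity cutoffs. This gives Lipschitz functions $\psi\to1$ that vanish near the remaining set and satisfy $\int_{\operatorname{supp}\chi}|d\psi|^2\kappa^2\to0$. Apply the Weitzenböck formula to $\psi\chi b$. Its curvature term is bounded by $C\int\chi^2|F_A||b\wedge b|$. Since $|b|\le C_A\kappa$, the terms containing $d\psi$ disappear in the limit, and (6.4) follows. $\square$

**Lemma 6.4.** *Suppose that $P$ is decoupled, that there are no bubbles, and that the effective principal isotropy group is connected. Then $\kappa\in L^4(X)$.*

*Proof.* We prove integrability near $x$ by induction on the orbit type. Put $K=H_x$ and $N_x=N_x^K\oplus W$. At a nearby principal point with $W$-component $w$, the function $\kappa$ is comparable to $1+\kappa_0(w)$. Here $\kappa_0(w)$ is the supremum of $|\xi|/|\xi w|$ over the active part of $\mathfrak k\ominus\mathfrak k_w$.

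The function $\kappa_0$ is homogeneous of degree $-1$. By induction, $\kappa_0^4$ is integrable on the unit sphere of $W$. This settles the case $\dim W\ge5$.

Let $\dim W\le4$. We show that $\kappa_0=0$, and may assume that $Kw$ is infinite. Bars denote images in $\mathrm O(W)$, and we identify $\bar{\mathfrak k}$ with the orthogonal complement of the kernel in $\mathfrak k$. The group $\bar K_w$ is a connected subgroup of $\mathrm{SO}(3)$.

If $\bar K_w$ is abelian, then $K_w$ fixes $\bar{\mathfrak k}_w$, so $\lambda_*\bar{\mathfrak k}_w\subset\mathfrak z\subset\mathfrak c$. Otherwise $\bar K=\mathrm{SO}(4)$. Then $\lambda_*\bar{\mathfrak k}=0$, since otherwise $\lambda_*$ would carry the Levi-Civita connection of $S^4$ to a bubble.

In both cases $\lambda_*\bar{\mathfrak k}_w\subset\mathfrak c$, so $\mathfrak i$ acts trivially on $W$. Any $K_w$-equivariant $\phi:W\to\mathfrak g$ satisfies $\phi(\xi u)=[\lambda_*\xi,\phi(u)]=0$ for $\xi\in\bar{\mathfrak k}_w$. By connectedness, $\phi$ takes values in $\mathfrak z\subset\mathfrak c$. So $W$ has no active submodule. $\square$

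*Proof of Theorem 2(b).* Necessity follows from Propositions 5.1 and 5.3. For the converse, let $A_j$ be Palais–Smale and put $b_j=b_{A_j}$. By decoupling, $a_j=b_j-b_{A_0}$. By Lemma 6.1, it suffices to prove that $a_j$ and $F_j^\perp$ subconverge in $L^2$.

If $\xi$ is central in $\mathfrak h$, connectedness implies that $H_x$ fixes $\xi_X(x)$ at principal points. So $(A_j-A_0)(\xi_X)\in\mathfrak z\subset\mathfrak c$. Together with (6.1), this gives $|b_j|\le C\kappa(1+|F_j|)$, so $b_j$ is bounded in $L^1$.

By (6.4), Kato's inequality and interpolation, $\|b_j\|_{A_j}$ is bounded. Hence $b_j$ is bounded in $L^{2n/(n-2)}$ and in $L^{1,1}$. A subsequence converges to some $b$ in $L^2$ and almost everywhere.

Put $A=A_0+b-b_{A_0}$. Then $F_j^\perp$ converges weakly in $L^2$ to $F=F_A^\perp$. Moreover $\nabla_Ab\in L^2$, and (6.2) holds in the limit.

The form $w=\theta(|b|/M)b$ is bounded and takes values in $\mathfrak v$. So $\nabla_{A_j}w\to\nabla_Aw$ in $L^2$, and $(F,d_Aw)=0$. Letting $M\to\infty$ gives $(F,d_Ab)=0$. On the other hand, $(F_j,d_{A_j}b_j)\to0$. By (6.2),
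$$\|F_j^\perp\|^2+\int\langle F_j,b_j\wedge b_j\rangle\ \longrightarrow\ (F,\Omega)=\|F\|^2+\int\langle F,b\wedge b\rangle .$$
By (6.5), the integrand on the left converges almost everywhere to the one on the right. By (6.3), it is bounded below by the integrable function $-C\kappa^4$. Fatou's lemma gives $\limsup\|F_j^\perp\|\le\|F\|$, so the convergence is strong. $\square$

*Proof of Theorem 2(a).* Necessity follows from Propositions 5.1 and 5.4. Assume that there are no bubbles and no flat directions. Let $r$ be the distance to $\Sigma$, and let $D=\{r\ge r_1\}$ with $r_1$ small. By Proposition 4.1 we may assume that $g_j.A_j\to A$ on $D$.

*Step 1: $\Phi_j^\perp$ is bounded in $L^2(D)$.* Suppose instead that its norm $t_j$ tends to infinity. By (3.1), $g_j.\Phi_j^\perp/t_j$ subconverges in $L^2$ to a nonzero linear map $\Lambda$ from $\mathfrak h$ to the $A$-parallel sections.

By Lemma 3.1, the transformed actions of the elements of $H$ subconverge uniformly, and so do the transformed projections onto $\mathfrak c^\perp$. After conjugating by $\lim g_j(y)$, the map $\Lambda(y)$ is therefore $H_y$-equivariant with values in $\mathfrak c_y^\perp$. It vanishes on $[\mathfrak h,\mathfrak h]$ by (6.1). Its values commute: apply (3.1) to $A_0+a_j$, which has bounded energy by Lemma 6.1, and divide by $t_j^2$.

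It remains to see that $\Lambda$ vanishes on $\mathfrak h_y$. It vanishes on the principal isotropy algebra $\mathfrak l$, where $\Phi_j=\lambda_*$. If $Hy$ does not have codimension two, then $\mathfrak h_y=\mathfrak l+[\mathfrak h_y,\mathfrak h_y]$ and we are done. In codimension two, integrating (3.1) along a normal geodesic from $y$ gives, for unit $\xi\in\mathfrak h_y$,
$$|\Phi_{j,\xi}|\le C+C\int s|F_j|\,ds\le C+C\|F_j\|.$$
So $\Lambda(y)$ is a flat direction, a contradiction.

*Step 2: no energy concentrates at $\Sigma$.* By Step 1 and (3.1), $|\Phi_j^\perp|$ is bounded in $L^{1,2}(X)$. Near $\Sigma$ we have $\kappa\le C/r\in L^4$. Hardy's inequality bounds $b_j$ in $L^2$ there. Then (6.4) and a second use of Hardy's inequality bound $b_j/r$.

Let $\chi$ equal $1$ for $r\le\rho^2$ and $0$ for $r\ge\rho$, with $|d\chi|\le C/(r|\log\rho|)$. Testing with $\chi^2b_j$ and using (6.2) and (6.3) gives
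$$\limsup_j\int\chi^2|F_j^\perp|^2\le C\int_{r<\rho}r^{-4}+\frac C{|\log\rho|}.$$
The right side tends to zero with $\rho$. The $\mathfrak c$-components of $F_j$ converge by Lemma 6.1.

*Step 3: the gauge.* Extend $g_j$ inward so that $\alpha_j=g_j.A_j-A_0$ vanishes on $\partial_r$ for $r<r_1$. Then $|\nabla g_j|\le C_j/r$, so $g_j\in L^{1,2}$.

In polar coordinates, $\partial_r\alpha_j=\iota_{\partial_r}(g_j.F_j-F_{A_0})$, and the traces of $\alpha_j$ on $\{r=r_1\}$ converge in $L^2$. By the one-dimensional Hardy inequality, $\alpha_j$ is bounded in $L^2$, and it converges in $L^2$ if the curvatures do.

On any compact subset of $X\setminus\Sigma$, Proposition 4.1 provides convergent gauges. The transformations relating these to $g_j$ are bounded in $L^{1,2}$, so they subconverge almost everywhere. Thus $g_j.F_j$ subconverges in $L^2_{\rm loc}(X\setminus\Sigma)$, and by Step 2 in $L^2(X)$. $\square$

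## §7. Existence of bubbles

An invariant form on $U$ takes values in the direct sum of $\mathfrak s$ and an abelian algebra. A finite energy abelian Yang–Mills field on $\mathbb R^4$ is flat. So we may assume that the values lie in $\mathfrak s$.

**Lemma 7.1.** *Let $B$ be a smooth finite energy Yang–Mills connection form on $\mathbb R^4$ that is invariant under a planar circle acting trivially on the Lie algebra. Then $B$ is flat.*

*Proof.* Let $(r,\vartheta)$ be polar coordinates about the fixed plane, and put $\xi=\partial_\vartheta$ and $\Phi=B(\xi)$. By [13], $|F_B|\le C(1+|u|)^{-4}$. Then (3.1) gives $|\Phi|\le C\min(r^2,1)$.

We have $d_B(\Phi\,d\vartheta)=d\vartheta\wedge\iota_\xi F_B$. Testing the equation with cutoffs of $\Phi\,d\vartheta$ gives $\int r^{-2}|\iota_\xi F_B|^2=0$. Pairing the stress tensor with the vector field $\partial_r$, cut off near the plane and at infinity, now gives $\int r^{-1}|F_B|^2=0$. $\square$

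The connections in the next lemma are known as axially symmetric hyperbolic monopoles; compare Atiyah [1]. Theorem 1 gives a short proof that they exist.

**Lemma 7.2.** *Let $T^2$ act in the standard way on $\mathbb C^2$, and on $\mathfrak{so}(3)$ by the rotations $R(t_1^at_2^b)$ about a fixed axis. If $ab\ne0$, there is a bubble.*

*Proof.* We construct an equivariant $\mathrm{SO}(3)$-bundle on $S^4$ with weights $(a,b)$ and $(a,-b)$ at the poles. On the arc $(\cos s,\sin s)$, $0\le s\le\pi/2$, in the equator, let the clutching map run from a half turn about a perpendicular axis to the identity, and be constant near the ends. Extend it equivariantly.

Suppose that there is no bubble for $(a,b)$. By reflection there is none for $(a,-b)$. Lemma 3.2 and Theorem 1 then give an invariant Yang–Mills connection on this bundle. It is not flat, because the isotropy homomorphisms at the poles are not conjugate. Stereographic projection turns it into a bubble, a contradiction. $\square$

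*Proof of Theorem 3.* Applying Lemma 7.1 to each simple ideal shows that the condition in (a) excludes bubbles. For the other statements we use two facts.

(i) If $\Lambda^2_+$ or $\Lambda^2_-$ embeds in $\mathfrak s$ as a $K$-equivariant Lie subalgebra, the basic instanton gives a bubble.

(ii) Let an abelian group act on $\mathfrak s$, and suppose that the weight space of a character $\chi$ contains a vector $e$ with $[e,\bar e]\ne0$. Then $\mathfrak s$ contains an $\mathfrak{so}(3)$ that the group rotates by $\chi$. Indeed, maximize $|[e,\bar e]|$ on the unit sphere of the weight space. At a maximum, $h=i[e,\bar e]$ satisfies $[h,e]=ice$ with $c\ne0$, so $h$, $\operatorname{Re}e$ and $\operatorname{Im}e$ span the required algebra. The hypothesis holds for every weight that is nontrivial on the identity component, since that component acts by inner automorphisms.

Suppose that the condition in (a) fails. If $K$ is trivial, use (i). If $K$ is $\mathrm{SO}(3)$ or $\mathrm{SO}(4)$, it acts nontrivially on $\mathfrak s$, and its infinitesimal action provides the embedding in (i). The same holds for $K=\mathrm{SU}(2)$, unless it acts trivially. In that case any $\mathfrak{so}(3)\subset\mathfrak s$ is a copy of the summand $\Lambda^2_\pm$ fixed by $K$.

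It remains to treat infinite $K\subset T^2$. By (ii) and Lemma 7.2, it suffices to find a weight as in (ii) that extends to a character $(a,b)$ of $T^2$ with $ab\ne0$.

- Let $K=T^2$, and take a simple ideal on which both coordinate circles act nontrivially. If all its weights had $ab=0$, the weight spaces with $a\ne0$ would generate a nonzero ideal commuting with those with $b\ne0$. This is impossible.
- Let the identity component be a planar circle. Take any weight that is nontrivial on it. The other exponent of an extension can be made nonzero, since $K$ acts on the fixed plane through a finite group.
- Let the identity component be a nonplanar circle. Then every character of $K$ has an extension with $ab\ne0$. Since $K$ is topologically cyclic, it fixes some nonzero $h\in\mathfrak s$ [2]. Take for $e$ a common eigenvector of $K$ and $\operatorname{ad}h$ with $[h,e]\ne0$.

This proves (a).

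Finally, let $K=\mathrm U(2)$. If $\mathrm{SU}(2)$ acts nontrivially, the weight $t$ occurs and (i) gives a bubble. If $\mathrm{SU}(2)$ acts trivially and the weight occurs, (ii) gives an $\mathfrak{so}(3)$ rotated by the determinant. This is a copy of $\Lambda^2_+$, and (i) applies again.

If the weight does not occur, an invariant connection in radial gauge has the form $B=\phi(|u|)\eta$, where $\eta$ is the standard contact form on $S^3$. Then $d_BB=F_B$ and $|B|\le C|u||F_B|$. Testing the equation with $\theta(|u|/R)B$ and letting $R\to\infty$ shows that a finite energy solution is flat. $\square$
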